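\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{An Approximation Scheme and Tight Hardness\\ for Personalized Reserve Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing revenue-maximizing personalized reserve prices for the eager second price auction and for its multi-unit and position versions. For independent buyers, with no regularity assumption, we give a deterministic polynomial time approximation scheme. The best earlier factor for a single item, obtained through prophet inequalities, is $0.745$. Our scheme allows any number of slots, extends to mixtures of a constant number of product distributions, and can be run on a data-set of past bids. We show that no fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$, even for one item. We also settle the approximability of the problem with arbitrarily correlated bids in matroid environments: it is NP-hard to improve on the factor $1/2$ of Roughgarden and Wang.
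\end{abstract}

\section{Introduction}

A seller who runs a second price auction controls her revenue through the \emph{reserve prices}. When the buyers' valuations are i.i.d.\ and regular, the best reserve is the monopoly price \cite{Mye}. When the buyers differ, each should have a reserve of his own \cite{HR}. In the \emph{eager} format, buyers who miss their reserves are removed before the auction is run. Raising one buyer's reserve then weakens the competition faced by all the others, so the reserves must be chosen jointly. We ask how close an efficient algorithm can come to the best choice.

\medskip\noindent\textbf{Prior Work and Our Results:}
For a data-set of arbitrarily correlated bids, the problem is NP-hard \cite{PPV}. Roughgarden and Wang \cite{RW} formulated it for matroid environments, gave a $1/2$-approximation, and proved APX-hardness with a constant close to $1$. Derakhshan, Golrezaei and Paes Leme \cite{DGP} obtained the factor $0.684$ for a single item, and Derakhshan, Pennock and Slivkins \cite{DPS} obtained $0.63$ for identical units.

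The factor $0.684$ was at the time also the best one for independent buyers, and \cite{DGP} asked whether independence allows a better data-driven algorithm. For known independent distributions, improvements have come from order-selection prophet inequalities. These yield posted prices, and hence eager reserves, that approximate Myerson's revenue \cite{CHMS,BGPPS}. The latest factor is $0.745$, due to Peng and Tang \cite{PT}. No analysis against Myerson's revenue can pass $0.778$, because even the best eager reserves may earn only that fraction of it \cite{MS}.

Our main result is that \emph{for independent buyers, a $1-\eps$ fraction of the revenue of the best reserves can be obtained in polynomial time, for every fixed $\eps>0$.} This holds for every position auction, with the number of slots and their weights given as input. It also holds when the bids are independent only conditionally on a common state with a bounded number of values, such as the type of an ad impression. With polynomially many samples it gives a data-driven algorithm with arbitrarily small additive loss, which answers the question of \cite{DGP}. The exponent in the running time is a large polynomial in $1/\eps$, so the scheme is a complexity result and is not meant to be run as stated.

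We prove two lower bounds. First, the problem with independent buyers is strongly NP-hard and has no fully polynomial scheme, already for one item. Second, with arbitrary correlation, the factor $1/2$ of \cite{RW} is optimal for matroids. This holds even when the seller has identical units and only refuses to sell two of them within the same group of buyers.

\medskip\noindent\textbf{Our Techniques:}
We let each buyer's reserve be random. We then build polynomially many polytopes of such randomized reserves, called \emph{cells}, and solve a linear program (LP) over each. One of the cells contains a nearly optimal point, and we show that revenue is nearly linear on that cell.

A position auction is a combination of $k$-unit auctions, and one reserve vector has to serve all $k$ at once. This causes two difficulties. Removing a single buyer can change the price of all $k$ units, so concentration bounds alone do not suffice even for large $k$. Also, revenue may be spread over an unbounded number of price scales. We handle both by tracking the buyers who are \emph{eliminated}. Where many are eliminated, we reset a small random fraction of the reserves to zero, and a good choice of that fraction makes near ties between supply and demand unlikely. Where few are eliminated, a constant number of linear statistics determine the competition, apart from a constant number of buyers. These statistics are monotone in the price, which lets us guess them at all scales together.

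\subsection{Other Related Work}

We take from \cite{DGP,DPS} the idea of counting the payments above each threshold and rounding an LP over reserve distributions. The use of the zero-reserve revenue to bound the effect of competition goes back to \cite{PPV,RW}. Our hardness proof for matroids starts from the two types of auctions in the reduction of \cite{PPV} and the integrality gap example of \cite{DGP}.

Approximation schemes are known for sequential posted prices \cite{CEGMM}, unit-demand pricing \cite{CD} and several probing problems \cite{SS}. Treating a few influential variables exactly and summarizing the others is a standard idea there and in anonymous games \cite{DP}, and we use it too. For a single $k$-unit auction, posted prices already give a factor that tends to $1$ as $k$ grows \cite{Yan}, but the prices depend on $k$. For learning auctions from samples, see \cite{MR,DHP}.

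Section~\ref{sec:pre} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:lp} constructs the cells and the LP, and Section~\ref{sec:alg} analyzes the algorithm. Sections~\ref{sec:tight} and~\ref{sec:matroid} prove the lower bounds.

\section{Preliminaries and Problem Statement}\label{sec:pre}

There are $n$ buyers. Buyer $i$ has a bid $\beta_i\ge0$ and a reserve $r_i\ge 0$. He is \emph{cleared} if $\beta_i\ge r_i$ and \emph{eliminated} otherwise. In the eager $k$-unit auction, the $k$ highest cleared buyers win, or all of them if there are fewer. Each winner pays the larger of his reserve and the $(k+1)$-st highest cleared bid, which is $0$ if it does not exist. The case $k=1$ is the eager second price auction.

A \emph{position auction} has slot weights $w_1\ge\dots\ge w_n\ge w_{n+1}=0$. Cleared buyers receive slots in order of bid and pay the truthful (VCG with reserves) prices. Its allocation and payments are the sum over $k$ of those of the $k$-unit auction, with coefficients $\gamma_k=w_k-w_{k+1}\ge0$. Write $\Rev_k(r)$ for the expected revenue of the $k$-unit auction. Our problem is
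\[
\OPT=\max_{r}\ \Rev(r),\qquad \Rev(r)=\sum_{k=1}^n\gamma_k\Rev_k(r).
\]
A product distribution of bids is given by listing each buyer's finitely many values and their probabilities. All input numbers are rational.

For a threshold $t>0$, define
\[
N_t=|\{i:\beta_i\ge t\}|,\quad U_t=|\{i:t\le\beta_i<r_i\}|,\quad S_t=N_t-U_t,\quad H_t=|\{i:t\le r_i\le\beta_i\}|.
\]
Thus, of the $N_t$ buyers who bid at least $t$, there are $U_t$ eliminated ones and $S_t$ cleared ones, and $H_t$ of the latter have a reserve of at least $t$. A superscript $-i$ means that buyer $i$ is not counted.

\begin{lemma}[Payments above a Threshold]\label{lem:phi}
In the $k$-unit auction, the number of winners who pay at least $t$ is
$\phi_{k,t}=k\,\one[S_t>k]+H_t\,\one[S_t\le k]$.
\end{lemma}
\begin{proof}
If $S_t>k$, the $(k+1)$-st cleared bid is at least $t$, so all $k$ winners pay at least $t$. Otherwise that bid is below $t$, all buyers counted by $S_t$ win, and a winner pays at least $t$ exactly when his reserve is at least $t$.
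\end{proof}

Since $H_t\le S_t$, the quantity $\phi_{k,t}$ is nondecreasing in $(S_t,H_t)$, and it is at least $\min(H_t,k)$. In particular, revenue is nondecreasing in the bids.

Let $T$ be a nonempty finite set of positive numbers containing all possible positive bids, and let $R=T\cup\{0\}$. Raising a reserve to the next element of $R$, or lowering it to $\max T$ if it is larger, decreases no $S_t$ or $H_t$. So we may assume $r\in R^n$. If $\ell_t$ is the distance from $t\in T$ to its predecessor in $R$, then
\begin{equation}\label{eq:rev}
\Rev(r)=\sum_{k=1}^n\sum_{t\in T}\gamma_k\ell_t\,\E[\phi_{k,t}].
\end{equation}

\section{Results and Techniques}\label{sec:results}

\begin{theorem}[Main Theorem]\label{thm:main}
There is a deterministic algorithm that takes a position auction, a bid distribution given as a mixture of $m$ product distributions, and $\eps>0$, and returns reserves $r$ with $\Rev(r)\ge(1-\eps)\OPT$. On an input of length $L$ it runs in time $L^{\mathrm{poly}(m/\eps)}$.
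\end{theorem}

Independent buyers are the case $m=1$. A data-set of $m$ auctions is a mixture of $m$ point masses, so by the APX-hardness in \cite{RW} the running time cannot be made polynomial in $m$ unless $\mathrm P=\mathrm{NP}$. For data drawn from a product distribution, this obstacle disappears.

\begin{corollary}[Data-driven Version]\label{cor:data}
Fix $\eps\in(0,1/2)$. Suppose that the bids are independent, with arbitrary unknown distributions on $[0,1]$. From $O(\eps^{-2}(n\log(1/\eps)+\log(1/\xi)))$ sampled auctions, one can compute in polynomial time reserves $r$ such that $\Rev(r)\ge\OPT-\eps\sum_jw_j$ with probability at least $1-\xi$.
\end{corollary}

\begin{theorem}[No Fully Polynomial Scheme]\label{thm:fptas}
For a single item and independent buyers, computing optimal eager reserves is strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, no algorithm finds a $(1-\eps)$-approximation in time polynomial in the input length and $1/\eps$.
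\end{theorem}

\begin{theorem}[Optimality of $1/2$]\label{thm:half}
For every $\eps>0$, it is NP-hard to approximate within $1/2+\eps$ the revenue of the best eager reserves for VCG on a given data-set in a matroid environment. This holds when the buyers are partitioned into groups, and a set of winners is feasible if it has at most $k$ members and at most one from each group.
\end{theorem}

Most of the paper is devoted to Theorem~\ref{thm:main}. Its central step is Lemma~\ref{lem:key}, which bounds the error made by linearizing the revenue on a cell.

\section{Linear Program}\label{sec:lp}

In Sections~\ref{sec:lp} and~\ref{sec:alg} the bids are independent unless we say otherwise. Define
\[
q_i(t)=\Pr[\beta_i\ge t],\quad M_t=\E[N_t],\quad \sigma_t^2=\operatorname{Var}(N_t),\quad p_{k,t}=\Pr[N_t>k].
\]
The \emph{mass} of a pair $(k,t)$ is $z_{k,t}=\gamma_k\ell_t\,k\,p_{k,t}$, and the mass of a threshold $t$ is $\sum_kz_{k,t}$. None of these quantities depends on the reserves. By \eqref{eq:rev}, the total mass $Z$ is the revenue of the all-zero reserves, so $Z\le\OPT$.

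We assume that $1/\eps$ is an integer larger than a suitable absolute constant. Constants hidden by $O(\cdot)$ are absolute. Set
\[
\eta=\eps^4,\quad \delta=\eta^2,\quad C=\delta^{-3},\quad \zeta=\delta^5,\quad \kappa=\zeta^2,\quad J=1/\zeta+1,\quad \Lambda=\lceil\log_{1+\kappa}(n+1)\rceil .
\]

\paragraph{Randomized reserves.}
A \emph{mixed vector} $x$ assigns to each buyer $i$ a distribution $x_i=(x_{i,r})_{r\in R}$. Reserves are drawn from these distributions independently of each other and of the bids. We write $\Pr_x$, $\E_x$ and $\Rev(x)$ accordingly. The functions
\[
u_i(x,t)=\Pr\nolimits_x[t\le\beta_i<r_i],\qquad h_i(x,t)=\Pr\nolimits_x[t\le r_i\le\beta_i]
\]
are linear in $x_i$ and at most $q_i(t)$. For mixed vectors $x$ and $y$, let
\[
\Phi_y(x)=\sum_{k,t}\gamma_k\ell_t\Big(k\Pr\nolimits_y[S_t>k]+\sum_ih_i(x,t)\Pr\nolimits_y[S_t^{-i}<k]\Big).
\]
This is affine in $x$. By \eqref{eq:rev} and independence, $\Rev(x)=\Phi_x(x)$. Each count is a sum of independent Bernoulli variables, so all these probabilities can be computed exactly by dynamic programming.

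For $r\in R^n$, let $r^\lambda$ be the mixed vector that gives buyer $i$ the reserve $r_i$ with probability $\lambda$ and $0$ otherwise. We use the rates
\[
\cL=\{1-2\eps+5\eta j:\ j\in\mathbb Z,\ 0\le j\le \eps/(5\eta)\}\subset[1-2\eps,1-\eps].
\]

\begin{lemma}[Damping]\label{lem:damp}
For any bid distribution, $\Rev(r^\lambda)\ge\lambda\Rev(r)$.
\end{lemma}
\begin{proof}
Fix the bids, $k$ and $t$. If $S_t>k$ under $r$, this remains true when some reserves are set to zero. Otherwise $\phi_{k,t}=H_t\le k$. Its new value is then at least the new value of $H_t$, whose expectation is $\lambda H_t$.
\end{proof}

\paragraph{Statistics and checkpoints.}
For $0\le j\le J$, let
\[
F_j(x,t)=\sum_{i:\,q_i(t)\ge j\zeta}u_i(x,t).
\]
Then $F_0(x,t)=\E_x[U_t]$ and $F_J=0$. Each $F_j$ is linear in $x$. It is nonincreasing in $t$, because $q_i$ and $u_i$ are.

Let $g=J\Lambda/\eta$. The set $G\subseteq T$ of \emph{checkpoints} consists of $\min T$, $\max T$ and, for each $j=1,\dots,g$, the first threshold at which the cumulative mass reaches $jZ/g$. The thresholds strictly between two consecutive checkpoints have total mass at most $Z/g$.

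\begin{definition}[Cells]
A cell is specified by integers $a_{j,t}\in\{0,\dots,\Lambda\}$ for $0\le j<J$ and $t\in G$, nonincreasing in $t$; a rate $\lambda\in\cL$; a threshold $t^*\in T$; a set $B$ of at most $C/\zeta$ buyers; and reserves $r_i\in R$ for $i\in B$. It is the polytope of mixed vectors $x$ such that
\begin{align}
&x_{i,0}\ge\eps &&\text{for all } i,\tag{C1}\\
&(1+\kappa)^{a_{j,t}}\le1+F_j(x,t)\le(1+\kappa)^{a_{j,t}+1} &&\text{for } 0\le j<J,\ t\in G,\tag{C2}\\
&x_i=r_i^\lambda &&\text{for } i\in B,\tag{C3}\\
&u_i(x,t^*)\le\zeta &&\text{for } i\notin B.\tag{C4}
\end{align}
\end{definition}

\begin{lemma}[Number of Cells]\label{lem:count}
There are at most $(n+|R|)^{\mathrm{poly}(1/\eps)}$ cells.
\end{lemma}
\begin{proof}
For each $j$, there are at most $2^{|G|+\Lambda}$ nonincreasing sequences $(a_{j,t})_{t\in G}$. Both $|G|$ and $\Lambda$ are at most $\mathrm{poly}(1/\eps)\log(n+1)$. The remaining data can be chosen in at most $|\cL|\,|T|\,(n|R|+1)^{C/\zeta}$ ways.
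\end{proof}

\begin{definition}[Cells Associated with Reserve Prices]
For $r\in R^n$ and $\lambda\in\cL$, the cell $\cP(r,\lambda)$ has the following data, in addition to $\lambda$ and $(r_i)_{i\in B}$. We take $a_{j,t}=\lfloor\log_{1+\kappa}(1+F_j(r^\lambda,t))\rfloor$. We let $t^*$ be the smallest threshold with $F_0(r^\lambda,t^*)<C$, and $B=\{i:u_i(r^\lambda,t^*)>\zeta\}$.
\end{definition}

The threshold $t^*$ exists because $F_0$ vanishes at $\max T$. By construction $|B|\le C/\zeta$ and $r^\lambda\in\cP(r,\lambda)$.

For a nonempty cell $\cP$ and any point $y\in\cP$, our linear program is
\begin{equation}
\max\ \Phi_y(x)\quad\text{subject to}\quad x\in\cP.\tag{\textsf{Cell-LP}}\label{LP}
\end{equation}
To measure its accuracy, define
\[
\Delta_{k,t}=\max_{y,y'\in\cP}\Big(k\big|\Pr\nolimits_y[S_t>k]-\Pr\nolimits_{y'}[S_t>k]\big|+\sum_iq_i(t)\big|\Pr\nolimits_y[S^{-i}_t<k]-\Pr\nolimits_{y'}[S^{-i}_t<k]\big|\Big)
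\]
and $\Err(\cP)=\sum_{k,t}\gamma_k\ell_t\Delta_{k,t}$. Since $h_i\le q_i$,
\begin{equation}\label{eq:lin}
|\Phi_y(x)-\Rev(x)|\le\Err(\cP)\qquad\text{for all }x,y\in\cP.
\end{equation}

\section{Cell-based LP-rounding (Cell-LPR) Algorithm}\label{sec:alg}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Cell-LPR Algorithm:} For every nonempty cell $\cP$:
\begin{itemize}
\item Find a vertex $y$ of $\cP$ and an optimal solution $x^*$ of \eqref{LP}.
\item Go through the buyers in order. Replace the current buyer's distribution by the single reserve that maximizes expected revenue, keeping the other buyers as they are.
\end{itemize}
Return the best reserve vector found.
\end{minipage}}
\end{center}

Revenue is linear in each buyer's distribution, so the rounding step never decreases it. By Lemma~\ref{lem:count}, the running time is $L^{\mathrm{poly}(1/\eps)}$. The guarantee rests on the following lemma.

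\begin{lemma}[Revenue is Nearly Linear on a Cell]\label{lem:key}
For every product distribution and every $r\in R^n$,
\[
\frac1{|\cL|}\sum_{\lambda\in\cL}\Err(\cP(r,\lambda))\le O(\eps)\,\OPT .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be optimal, and first let $m=1$. Choose $\lambda$ so that $\cP=\cP(r,\lambda)$ has error $O(\eps)\OPT$. For this cell, \eqref{eq:lin} and Lemma~\ref{lem:damp} give
\[
\Rev(x^*)\ge\Phi_y(x^*)-\Err(\cP)\ge\Phi_y(r^\lambda)-\Err(\cP)\ge\Rev(r^\lambda)-2\Err(\cP)\ge(1-O(\eps))\OPT.
\]

Now let the distribution be $\sum_{c=1}^m\pi_c\mathcal D_c$. Use a common set $R$, and mark the objects defined for $\mathcal D_c$ by a superscript $c$. Run the algorithm on all nonempty intersections $\cP^1\cap\dots\cap\cP^m$ of one cell per component, with objective $\sum_c\pi_c\Phi^c_y$. On such an intersection, the objective differs from the revenue by at most $\sum_c\pi_c\Err^c(\cP^c)$. We have $\pi_c\OPT^c\le\OPT$ for each $c$. So by Lemma~\ref{lem:key} there is a single $\lambda$ with
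$\sum_c\pi_c\Err^c(\cP^c(r,\lambda))\le O(m\eps)\OPT$.
The corresponding intersection contains $r^\lambda$, and the same chain of inequalities gives the factor $1-O(m\eps)$. It remains to rescale $\eps$.
\end{proof}

To prove Lemma~\ref{lem:key}, we divide the pairs $(k,t)$ into classes. A pair is \emph{rare} if $0<p_{k,t}<\delta$ and $\sigma_t<p_{k,t}^{-10}$. It is \emph{crowded} if $M_t\ge k/\eps^2$. When $k$ and $t$ are fixed, we drop them from the notation.

\subsection{Bounding the Error at Rare and Crowded Pairs}

The first lemma lets us discard any set of pairs whose mass is small.

\begin{lemma}[Crude Bounds]\label{lem:crude}
In every nonempty cell, $\Delta_{k,t}\le5kp_{k,t}/\eps$ for all pairs, and $\Delta_{k,t}\le\eps kp_{k,t}$ for crowded pairs.
\end{lemma}
\begin{proof}
Let $y$ be in the cell. Since $0\le\Pr_y[S>k]\le p$, the first term of $\Delta$ is at most $kp$. For the second, write
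\[
\Pr\nolimits_y[S^{-i}<k]=\Pr[N^{-i}<k]+\Pr\nolimits_y[S^{-i}<k\le N^{-i}].
\]
Only the last term depends on $y$. By independence,
\[
\sum_iq_i\Pr\nolimits_y[S^{-i}<k\le N^{-i}]\le\sum_i\Pr\nolimits_y[\beta_i\ge t,\ S\le k<N]=\E_y\big[N\,\one[S\le k<N]\big].
\]
Given the bids, (C1) implies that $S$ stochastically dominates $X\sim\mathrm{Bin}(N,\eps)$. Moreover,
\[
\Pr[X\le k]\le(k+1)\,\E\Big[\frac1{X+1}\Big]\le\frac{k+1}{\eps(N+1)}.
\]
The expectation above is therefore at most $2kp/\eps$. Hence $\Delta\le kp+4kp/\eps\le 5kp/\eps$.

For a crowded pair, $\E_y[S]\ge\eps M\ge2k$. The Chernoff bound gives $\Pr_y[S^{-i}<k]\le\Pr_y[S\le k]\le e^{-\eps M/8}$. As $M\ge\eps^{-2}$ and $\eps$ is small, it follows that $\Delta\le2Me^{-\eps M/8}\le\eps/2$ and $p\ge1/2$.
\end{proof}

The mass of the rare pairs need not be small compared with $Z$. We compare it with the revenue of other simple reserve vectors.

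\begin{lemma}[Rare Pairs]\label{lem:rare}
The rare pairs have total mass $O(\delta^{1/4})\OPT$.
\end{lemma}
\begin{proof}
\emph{Rare pairs with $p_{k,t}\le k^{-1/40}$.}
Let $A_k=\max_{t\in T}t\,\E[\min(N_t,k)]$. Giving all buyers the reserve $t$ earns at least $t\,\E[\min(N_t,k)]$ in the $k$-unit auction. For $K\le n$, the maximizer in $A_K$ thus earns at least $A_K$ for every $k\ge K$. Since $A_k\le2A_K$ for $k<2K$,
\begin{equation}\label{eq:dyadic}
\sum_{K\le k<2K}\gamma_kA_k\le2\,\OPT .
\end{equation}
For any integer $j\ge1$ we have $\Pr[N_t\ge2j]\le\Pr[N_t\ge j]^2$. To see this, reveal the bids in order until $j$ of them are at least $t$; the remaining bids must supply $j$ more. Taking $j=\lceil k/2\rceil$ and applying Markov's inequality to $\min(N_t,k)$, we get $p_{k,t}\le(2A_k/(kt))^2$.

The pairs under consideration also satisfy $p_{k,t}\le\min(\delta,k^{-1/40})\le\delta^{1/2}k^{-1/80}$. For a fixed $k$, their mass is at most
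\[
\gamma_kk\int_0^\infty\min\Big\{\delta^{1/2}k^{-1/80},\Big(\frac{2A_k}{kt}\Big)^2\Big\}\,dt=4\gamma_kA_k\,\delta^{1/4}k^{-1/160}.
\]
By \eqref{eq:dyadic}, the sum over $k$ is at most $8\delta^{1/4}\OPT\sum_{l\ge0}2^{-l/160}=O(\delta^{1/4})\OPT$.

\emph{Rare pairs with $p_{k,t}>k^{-1/40}$.}
Here $k>\delta^{-40}$ is large and $\sigma_t<k^{1/4}$. We must have $M_t\ge3k/4$, since otherwise Chebyshev's inequality gives $p_{k,t}\le16k^{-3/2}<k^{-1/40}$. The buyers with $q_i(t)<1/2$ contribute at most $2\sigma_t^2\le k/4$ to $M_t$. So at least $j=\lceil k/2\rceil$ buyers have $q_i(t)\ge1/2$.

Let $\theta_i$ be the largest element of $R$ with $q_i(\theta_i)\ge1/2$, and let $\theta_{(j)}$ be the $j$-th largest of these medians. We have shown that $t\le\theta_{(j)}$. For a fixed $k$, the mass of these pairs is thus at most $\delta\gamma_kk\theta_{(j)}$. Now use $\theta$ as the reserve vector. Each of the $j$ buyers with the largest medians is cleared with probability at least $1/2$. Since $\phi_{k,t}\ge\min(H_t,k)$ and $j\le k$, we obtain $\Rev_k(\theta)\ge k\theta_{(j)}/4$. The vector $\theta$ does not depend on $k$, so the total mass is at most $4\delta\Rev(\theta)\le4\delta\,\OPT$.
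\end{proof}

\subsection{Bounding the Error at the Remaining Pairs}

Fix $r$ and $\lambda$, and let $\cP=\cP(r,\lambda)$. Let $\nu_t$ be the expectation of $U_t$ under the reserves $r$, so that $F_0(r^\lambda,t)=\lambda\nu_t$. Call $t$ \emph{pinned} if it is a checkpoint, or if it lies between consecutive checkpoints $t^-,t^+$ with $a_{j,t^-}=a_{j,t^+}$ for all $j$.

\begin{lemma}[Pinned Thresholds]\label{lem:pin}
The thresholds that are not pinned have total mass at most $\eta Z$. If $t$ is pinned, then
\begin{equation}\label{eq:pin}
|F_j(y,t)-F_j(y',t)|\le\kappa(1+\lambda\nu_t)\qquad\text{for all $j$ and all }y,y'\in\cP.
\end{equation}
\end{lemma}
\begin{proof}
Each of the $J$ sequences $(a_{j,t})_{t\in G}$ changes at most $\Lambda$ times. So the unpinned thresholds fill at most $J\Lambda$ gaps between checkpoints, each of mass at most $Z/g$.

If $t$ is pinned, then (C2) and monotonicity in $t$ give an integer $a$ such that $1+F_j(y,t)\in[(1+\kappa)^a,(1+\kappa)^{a+1}]$ for all $y\in\cP$. This interval has length $\kappa(1+\kappa)^a\le\kappa(1+F_j(r^\lambda,t))\le\kappa(1+\lambda\nu_t)$.
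\end{proof}

Let $\omega_{k,t}$ be the maximum of $|\Pr_y[\mathcal E]-\Pr_{y'}[\mathcal E]|$ over $y,y'\in\cP$ and over the events
\[
\mathcal E\in\big\{\{S_t>k\},\ \{S_t^{-1}\ge k\},\dots,\{S_t^{-n}\ge k\}\big\}.
\]
Then $\Delta_{k,t}\le(k+M_t)\,\omega_{k,t}$. These events are most sensitive when the excess demand $N_t-k$ is close to the number of eliminated buyers. Accordingly, define
\[
I_t(\lambda)=[(\lambda-2\eta)\nu_t,\ (\lambda+2\eta)\nu_t],\qquad W_{k,t}(\lambda)=\Pr[N_t>k\text{ and }N_t-k\in I_t(\lambda)].
\]
If $\nu_t>0$, the intervals $I_t(\lambda)$ for $\lambda\in\cL$ are disjoint. If $\nu_t=0$, then $W_{k,t}(\lambda)=0$. In both cases,
\begin{equation}\label{eq:window}
\frac1{|\cL|}\sum_{\lambda\in\cL}W_{k,t}(\lambda)\le\frac{p_{k,t}}{|\cL|}\le\frac{5\eta}{\eps}\,p_{k,t}.
\end{equation}

\begin{lemma}[Stability of the Competition]\label{lem:stable}
If $t$ is pinned, $p_{k,t}>0$ and $(k,t)$ is not rare, then $\omega_{k,t}\le W_{k,t}(\lambda)+17\delta\,p_{k,t}$.
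\end{lemma}
\begin{proof}
Write $\mu=\lambda\nu$. We start with a general bound. Suppose that an interval $[a,b]$ satisfies $\Pr_y[U\notin[a,b]]\le\rho$ for all $y\in\cP$. Each event $\mathcal E$ contains $\{N-k>U\}$ and is contained in $\{N-k\ge U\}$. Hence
\[
\Pr[N-k>b]-\rho\ \le\ \Pr\nolimits_y[\mathcal E]\ \le\ \Pr[N-k\ge a]+\rho .
\]
The outer terms do not depend on $y$, so
\begin{equation}\label{eq:sandwich}
\omega\le\Pr\big[N-k\in[a,b]\big]+2\rho .
\end{equation}
We distinguish three cases, which together are exhaustive.

\medskip\noindent\textbf{Case 1: $\mu\ge\min(p,\delta)^{-3}$.}
By \eqref{eq:pin} with $y'=r^\lambda$, every $y\in\cP$ has $|\E_y[U]-\lambda\nu|\le2\kappa\mu\le\eta\nu$. Also $\operatorname{Var}_y(U)\le\E_y[U]\le2\nu$. By Chebyshev's inequality,
\[
\Pr\nolimits_y[U\notin I_t(\lambda)]\le\frac{2}{\eta^2\nu}\le\frac{2\delta^2p}{\eta^2}=2\delta p .
\]
So \eqref{eq:sandwich} gives $\omega\le W(\lambda)+4\delta p$.

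\medskip\noindent\textbf{Case 2: $p<\delta$ and $\mu<p^{-3}$.}
By \eqref{eq:pin}, $\E_y[U]\le2p^{-3}$, and therefore $\Pr_y[U>p^{-5}]\le2p^2$. The pair is not rare, so $\sigma\ge p^{-10}$. For $|\alpha|\le\pi$, the characteristic function of $N$ at $\alpha$ has modulus
\[
\prod_i\big(1-4q_i(1-q_i)\sin^2(\alpha/2)\big)^{1/2}\le e^{-2\sigma^2\alpha^2/\pi^2}.
\]
By Fourier inversion, $N$ takes any given value with probability at most $1/\sigma\le p^{10}$. Using \eqref{eq:sandwich} with the interval $[0,p^{-5}]$, we get $\omega\le2p^5+4p^2\le6\delta p$.

\medskip\noindent\textbf{Case 3: $p\ge\delta$ and $\mu<C$.}
In this case $t\ge t^*$. By (C4), $u_i(y,t)\le\zeta$ for all $i\notin B$ and $y\in\cP$. Fix $y,y'\in\cP$ and let $d_i=u_i(y,t)-u_i(y',t)$. Then $d_i=0$ for $i\in B$ by (C3), and $|d_i|\le\zeta$ for the other buyers. Partition the buyers outside $B$ into the buckets
\[
Q_j=\{i\notin B:\ j\zeta\le q_i<(j+1)\zeta\},\qquad 0\le j<J .
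\]
Apply \eqref{eq:pin} to $F_j$ and $F_{j+1}$, and then to $F_0$. Since $1+\mu\le2C$, this gives
\begin{equation}\label{eq:bucket}
\Big|\sum_{i\in Q_j}d_i\Big|\le4\kappa C,\qquad \sum_i|d_i|\le F_0(y,t)+F_0(y',t)\le4C .
\end{equation}

Each event $\mathcal E$ has the form $\{X\ge b\}$ for an integer $b$. Here $X=\sum_{i\in D}X_i$, the set $D$ omits at most one buyer, and $X_i$ indicates that buyer $i$ is cleared and bids at least $t$. Move from $y$ to $y'$ along the line segment, parametrized by $[0,1]$. The $X_i$ are independent, and their means $s_i=q_i-u_i$ change at rates $d_i$. The derivative of $\Pr[\mathcal E]$ is therefore
\[
\sum_{i\in D}d_ic_i,\qquad\text{where } c_i=\Pr[X-X_i=b-1]\in[0,1].
\]
For distinct $i,i'\in D$, conditioning on $X-X_i-X_{i'}$ shows that $|c_i-c_{i'}|\le|s_i-s_{i'}|$. For $i\in Q_j$ we have $s_i\in[(j-1)\zeta,(j+1)\zeta]$. So the numbers $c_i$ within a bucket differ by at most $2\zeta$.

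Replace each $c_i$ by that of a fixed member of its bucket in $D$. By \eqref{eq:bucket}, this changes the derivative by at most $2\zeta\cdot4C$. The resulting sum has absolute value at most $J\cdot4\kappa C+\zeta$, where $\zeta$ accounts for the omitted buyer. As $J\kappa\le2\zeta$, the derivative is at most $17\zeta C$ in absolute value. Thus $\omega\le17\zeta C=17\delta^2\le17\delta p$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Fix $\lambda$. By Lemma~\ref{lem:crude}, pairs with $p_{k,t}=0$ contribute nothing to $\Err(\cP(r,\lambda))$, and crowded pairs contribute at most $\eps Z$. By Lemmas~\ref{lem:crude}, \ref{lem:rare} and~\ref{lem:pin}, the pairs that are rare or have an unpinned threshold contribute at most
\[
\frac5\eps\Big(O(\delta^{1/4})\OPT+\eta Z\Big)=O(\eps)\OPT,
\]
since $\delta^{1/4}=\eps^2$. Every other pair has $k+M_t\le2k/\eps^2$. By Lemma~\ref{lem:stable}, these pairs contribute at most
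\[
\frac2{\eps^2}\sum_{k,t}\gamma_k\ell_t\,k\,\big(W_{k,t}(\lambda)+17\delta p_{k,t}\big),
\]
where we have extended the sum to all pairs. By \eqref{eq:window}, its average over $\lambda$ is at most $2\eps^{-2}(5\eta/\eps+17\delta)Z=O(\eps)Z$. Since $Z\le\OPT$, the lemma follows.\qed

\subsection{Proof of Corollary~\ref{cor:data}}

Let $\bar w=\sum_jw_j=\sum_kk\gamma_k$, which bounds the revenue of one auction. Round all bids down to multiples of $\eps$. This increases the revenue of no reserve vector. If the reserves are rounded down as well, then $S_t$ and $H_t$ do not decrease when $t$ is a multiple of $\eps$. By Lemma~\ref{lem:phi}, the optimum thus drops by at most $\eps\bar w$.

Given $s$ rounded samples, run Cell-LPR on the product of their empirical marginals. Fix a reserve vector $r$ on the grid. Its revenue under this product is an average, over all ways of permuting each buyer's $s$ bids separately, of its mean revenue on the permuted data-set. For fixed permutations, that data-set consists of $s$ independent draws from the rounded distribution. By convexity, Hoeffding's bound on the moment generating function passes to the average, as in \cite{Hoe}. So the estimate errs by more than $\eps\bar w$ with probability at most $2e^{-2s\eps^2}$.

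Take a union bound over the $(1+1/\eps)^n$ grid vectors. With probability at least $1-\xi$, the output loses at most $\eps\bar w$ from rounding, $2\eps\bar w$ from estimation and $\eps\bar w$ from optimization. Rescaling $\eps$ finishes the proof.\qed

\section{Tightness of the Main Theorem}\label{sec:tight}

We prove Theorem~\ref{thm:fptas} by a reduction from \textsc{Clique}. Each buyer rarely bids and has two almost equally good reserves. The graph is encoded in the second order terms of the revenue.

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Take a simple graph on $\{1,\dots,n\}$ with edges $e_1,\dots,e_d$, $d\ge1$, and a target size $1\le s\le n$. Let $\tau=1/(48d)$ and $I_j=(1+\frac{j-1}d,1+\frac jd]$. Define
\[
f=1\text{ on }(0,1],\qquad f=\tfrac13-2j\tau\text{ on }I_j,\qquad f=\tfrac14\text{ on }(2,4],\qquad f=0\text{ on }(4,\infty).
\]
Let $\psi_j$ be the left-continuous function that is $1$ on the left half of $I_j$, $-1$ on its right half, and $0$ elsewhere. Put $f_i=f+\tau\sum_{j:\,i\in e_j}\psi_j$. Each $f_i$ is nonincreasing and lies in $[\frac14,\frac13]$ on $(1,2]$. Let $c=\frac34-\int_1^4f^2$, so that $\frac12<c<\frac34$. The $\psi_j$ are orthogonal to each other and to $f$. Hence, for $i\ne i'$,
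\begin{equation}\label{eq:inner}
\int_1^4f_if_{i'}=\frac34-c+\frac{\tau^2}d\,\one[ii'\text{ is an edge}].
\end{equation}
Let $b=c(s-\frac12)$ and $\rho=1/(Kn^3d^3)$, where $K$ is a large absolute integer constant. Buyer $i$ has the distribution given by
\[
q_i(t)=\rho f_i(t)+\rho^2b\,\one[t\le1]\qquad(t>0).
\]
All values and probabilities have polynomially bounded numerators and denominators.

If $S_t\le2$, then $\phi_{1,t}=H_t-\binom{H_t}2+\binom{S_t-H_t}2$. In general the two sides differ by $O(\binom{S_t}3)$, which has expectation $O(n^3\rho^3)$. Integrating over $t\in(0,4]$ gives
\[
\Rev(r)=\sum_ir_iq_i(r_i)+\sum_{i<i'}\Big(\int_{\max(r_i,r_{i'})}^4q_iq_{i'}-\min(r_i,r_{i'})\,q_i(r_i)q_{i'}(r_{i'})\Big)+O(n^3\rho^3).
\]
A reserve in $R\setminus\{1,4\}$ is $0$ or lies in $(1,2]$, so it has $r_iq_i(r_i)\le2\rho/3$. A vector that uses such a reserve earns at most $\rho(n-\frac13)+O(n^2\rho^2)$. Vectors in $\{1,4\}^n$ earn at least $\rho n-O(n^2\rho^2)$, so one of them is optimal.

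Let $A$ be the set of buyers with reserve $1$ in such a vector, and let $e(A)$ count the edges inside $A$. A pair of buyers not contained in $A$ contributes $-\rho^2/4$ to the second sum. By \eqref{eq:inner}, a pair inside $A$ contributes $\rho^2(-\frac14-c+\frac{\tau^2}d\one[ii'\text{ is an edge}])+O(n\rho^3)$. Since $b|A|-c\binom{|A|}2=\frac c2(s^2-(|A|-s)^2)$,
\[
\Rev(r)=\rho n+\rho^2\Big(\frac{cs^2}2-\frac14\binom n2-\frac c2(|A|-s)^2+\frac{\tau^2}d\,e(A)\Big)+O(n^3\rho^3).
\]
We have $c/2>\tau^2\ge\tau^2e(A)/d$, so the bracket is maximized by a set of size $s$ with the most edges. For large $K$, the error term is below $\rho^2\tau^2/(10d)$. Thus $\OPT$, known to within a suitable factor $1-1/\mathrm{poly}(n)$, determines $\max_{|A|=s}e(A)$, and hence whether there is a clique of size $s$. The revenue of a given vector can be computed exactly, so both claims follow.
\end{proof}

\section{Tight Hardness for Correlated Bids}\label{sec:matroid}

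We turn to Theorem~\ref{thm:half}. Its environment is a truncated partition matroid, in which eager VCG works as follows. The highest cleared buyer of each group is its \emph{candidate}, and the $k$ highest candidates win. A winner pays the largest of his reserve, the second highest cleared bid in his group, and the $(k+1)$-st highest candidate bid.

We use a theorem of Dinur, Guruswami, Khot and Regev \cite{DGKR}. For every $d\ge3$ and $\eps'>0$, it is NP-hard to distinguish $d$-uniform hypergraphs $(V,E)$ that have a vertex cover of size at most $(\frac1{d-1}+\eps')|V|$ from those in which every vertex cover has size at least $(1-\eps')|V|$. Fix $\eps$ with $1/\eps$ an integer. Taking $d$ large, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item \textsc{Yes}: some set of at most $\eps|V|$ vertices meets every hyperedge.
\item \textsc{No}: every set of more than $\eps|V|$ vertices contains a hyperedge.
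\end{itemize}
Our instance has exactly one more group than there are units. The loss of a single group then removes the competitive price from almost all units.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Choose a prime $P\in[2|E|/\eps^2,\,4|E|/\eps^2]$. For each $g\in\{0,\dots,P-1\}$, create a \emph{main group} with one buyer $(g,v)$ for each $v\in V$. Add $P/\eps$ \emph{filler} buyers, each in a group of his own. Let $k=P+P/\eps-1$, $h=1/\eps$ and $\Theta=2^h/\eps$. We define two random auctions, in which all bids not mentioned are zero.
\begin{itemize}
\item \textbf{Type one.} A uniformly random buyer $(g,v)$ bids $\Theta$. Let $\mathcal R_1$ be the expected revenue divided by $\Theta$.
\item \textbf{Type two.} Choose $l\in\{1,\dots,h\}$ and $a,b\in\{0,\dots,P-1\}$ uniformly and independently. Number the hyperedges from $0$, and let $e_g$ be the one numbered $((a+bg)\bmod P)\bmod|E|$. All fillers, and all buyers $(g,v)$ with $v\in e_g$, bid $2^l$. Let $\mathcal R_2=\E[\text{revenue}/(k2^l)]$.
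\end{itemize}
The hyperedges $e_g$ are pairwise independent, and each equals any given hyperedge with probability at least $1/(2|E|)$. Both $\mathcal R_1$ and $\mathcal R_2$ are at most $1$. Their sum is a weighted sum of the revenues of polynomially many auctions, and the weights have a polynomially bounded common denominator. By repeating auctions, we obtain an unweighted data-set of polynomial size whose revenue is proportional to $\mathcal R_1+\mathcal R_2$.

In the \textsc{Yes} case, give reserve $0$ to the fillers and to the buyers $(g,v)$ with $v$ in the cover. Give reserve $\Theta$ to everyone else. Then $\mathcal R_1\ge1-\eps$. In every auction of type two, all $k+1$ groups have a candidate bidding $2^l$, so $\mathcal R_2=1$.

In the \textsc{No} case, fix any reserves. Let $X_g=\{v:r_{(g,v)}>2^h\}$, and call $g$ \emph{expensive} if $|X_g|>\eps|V|$. In an auction of type one, the bidding buyer pays at most his reserve, and $2^h=\eps\Theta$. So if fewer than $\eps P$ groups are expensive, then
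\[
\mathcal R_1\le\eps+\frac1P\sum_g\frac{|X_g|}{|V|}\le3\eps .
\]

Suppose instead that at least $\eps P$ groups are expensive. For each of them, $X_g$ contains a hyperedge. The number $Y$ of groups with $e_g\subseteq X_g$ is a sum of pairwise independent indicators, with mean at least $\eps P/(2|E|)\ge1/\eps$. By Chebyshev's inequality, $\Pr[Y=0]\le\eps$. When $Y\ge1$, at most $k$ candidates have positive bids, so a filler pays only his reserve, and only if he clears it. For any reserve $r$,
\[
\frac1h\sum_{l=1}^h\frac r{2^l}\,\one[r\le2^l]\le\frac2h=2\eps .
\]
There are at most $k$ fillers, and the main groups together pay at most $P2^l\le\eps k2^l$. Hence $\mathcal R_2\le\eps+2\eps+\eps=4\eps$.

The optimum of $\mathcal R_1+\mathcal R_2$ is therefore at least $2-\eps$ in the \textsc{Yes} case and at most $1+4\eps$ in the \textsc{No} case. As $\eps$ is arbitrary, the theorem follows.
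\end{proof}

\section{Conclusion}

For independent buyers, the best personalized reserves of a second price, multi-unit or position auction can be approximated to any fixed accuracy in polynomial time, and a fully polynomial scheme is impossible unless $\mathrm P=\mathrm{NP}$. For arbitrary data-sets in matroid environments, the approximation threshold is exactly $1/2$. Our results do not determine the threshold for arbitrarily correlated bids with a single item or with identical units. We also leave open whether independent buyers admit a scheme with running time $f(\eps)\cdot\mathrm{poly}(L)$, and which other matroids admit a scheme under independence.

\end{document}
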